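# A Connes–Hochschild–Kostant–Rosenberg theorem for gerbes on proper Lie groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Hochschild, cyclic and periodic cyclic homology of the smooth convolution algebra of any proper Lie groupoid, twisted by any circle gerbe. The answer is a twisted de Rham complex of equivariant forms on fixed point sets. For compact group actions this solves a problem of Tu and Xu. We also prove that Brylinski's conjecture on Hochschild homology holds for all actions of a compact Lie group if and only if the identity component of the group is abelian.

## 1. Introduction

Connes [Co] carried the theorem of Hochschild, Kostant and Rosenberg over to smooth functions: Hochschild homology consists of differential forms, and periodic cyclic homology is de Rham cohomology. Mathai and Stevenson [MS] determined what happens when a compact manifold carries a gerbe. Hochschild homology is unchanged, while the de Rham differential acquires a term given by the Dixmier–Douady form. Tu and Xu [TX1] extended the periodic statement to orbifolds.

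Less is known when stabilizers have positive dimension. Without a twist, Block and Getzler [BG] treated compact Lie groups acting on compact manifolds, using global equivariant forms. With a twist, Freed, Hopkins and Teleman [FHT] described equivariant $K$-theory completed at a conjugacy class. Tu and Xu [TX2] constructed maps from equivariant periodic cyclic homology to a twisted cohomology localized at each group element. They posed the problem of defining global twisted forms and proving that these compute the periodic theory. For general proper Lie groupoids, Pflaum, Posthuma and Tang [PPT2] showed that untwisted Hochschild homology is local on the orbit space.

Our main result requires neither compactness nor a presentation as a global quotient.

**Theorem 1.1.** *Let $\Gamma$ be a proper Lie groupoid, and let $\mathcal A$ be its smooth convolution algebra twisted by a central extension by the circle. For any atlas and connective structure, put $\Omega=\Omega^\bullet_c(\Gamma,L)$ and $\delta=u\nabla-\iota-uc$. Then the cyclic complex of $\mathcal A$ is quasi-isomorphic over $\mathbb C[[u]]$ to $(\Omega[[u]],\delta)$. In particular,*
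$$HH_\bullet(\mathcal A)\cong H_\bullet(\Omega,\iota),\qquad HC_\bullet(\mathcal A)\cong H_\bullet\big(\Omega((u))/u\Omega[[u]],\delta\big),$$
$$HP_\bullet(\mathcal A)\cong H_\bullet\big(\Omega((u)),\delta\big).$$

The terms are defined in Sections 2 and 4. Locally $\Gamma$ is equivalent to an action of a compact group $K$ on a manifold $Y$. An element of $\Omega$ assigns to each $g\in K$ a Cartan form on $Y^g$ with values in a flat line bundle $(L^g,\nabla)$. The operator $\iota$ is the Cartan contraction, and $c=uc_3+c_1$ is the equivariant Dixmier–Douady form.

For a manifold, $\iota=0$ and $\delta=ud-u^2c_3$, which is the complex of [MS]. As in [TX1, TX2], we model the gerbe by a convolution algebra instead of a bundle of trace class operators. For group actions we obtain the solution of Tu and Xu's problem.

**Corollary 1.2.** *Let a compact Lie group $G$ act on a manifold $Y$, and let $\mathcal B$ be the convolution algebra of an equivariant bundle gerbe on $Y$. Then*
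$$HP^G_\bullet(\mathcal B)\cong H_\bullet\big(\Omega_G(Y,L)_c((u)),\delta\big).$$
*For compact $Y$, the complex $\Omega_G(Y,L)$ consists of the compatible families of the localized twisted forms of [TX2].*

One would like Hochschild homology to consist of differential forms themselves, as it does in [MS]. Brylinski [Br] proposed that for a compact group action it is the space $\Omega_{\rm br}$ of basic relative forms on $\{(g,y):gy=y\}$. This is the main conjecture of [PPT2], where it is proved for the circle. We determine the groups for which it is true.

**Theorem 1.3.**

1. *If all isotropy groups of $\Gamma$ have abelian identity component, then $HH_\bullet(\mathcal A)\cong\Omega^\bullet_{\rm br}(\Gamma,L)_c$ for every twist.*
2. *If a compact Lie group $G$ has non-abelian identity component, there is a compact $G$-manifold $Y$ for which $HH_0(C^\infty(Y)\rtimes G)$ and $\Omega^0_{\rm br}$ are not isomorphic as $C^\infty(Y)^G$-modules.*

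Theorem 1.3 has an antecedent in the theory of abstract moment maps. Ginzburg, Guillemin and Karshon [GGK] proved a local exactness theorem for these in the case of tori, and reported that local existence of a compatible form fails for non-abelian groups. Our counterexample comes from a non-exact abstract moment map.

The isomorphisms above arise from a chain of quasi-isomorphisms. We do not compare them with the particular maps of [TX2], and we do not treat the Chern character from $K$-theory.

The paper is arranged as follows. Section 2 introduces frames and atlases, and Section 3 proves Morita invariance and localization. Section 4 constructs the twisted complex. Theorem 1.1 and its corollary are proved in Section 5, and Theorem 1.3 in Section 6.

## 2. Preliminaries on Proper Groupoids

### 2.1. Convolution algebras

Manifolds, including spaces of arrows, are Hausdorff and second countable. All actions are left actions. Let $\Gamma\rightrightarrows M$ be proper, with orbit space $X$. A subscript $U$ denotes the part of a space lying over an open set $U\subset X$.

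Fix a central extension $\mathbb T\to\tilde\Gamma\to\Gamma$ and a smooth right Haar system. A function has *weight one* if $f(z\gamma)=zf(\gamma)$ for $z\in\mathbb T$. The algebra $\mathcal A$ consists of the weight one functions in $C_c^\infty(\tilde\Gamma)$, with product
$$(f_1f_2)(\gamma)=\int_{s\kappa=s\gamma}f_1(\gamma\kappa^{-1})f_2(\kappa)\,d\kappa .$$
Tensor products are completed inductive tensor products, so tensor powers of $\mathcal A$ consist of compactly supported smooth functions on powers of $\tilde\Gamma$. Formulas written for elementary tensors are extended by continuity.

Let $C^\infty_X$ be the sheaf of invariant smooth functions, and write $\mathcal F_c$ for the compactly supported sections of a sheaf $\mathcal F$. Partitions of unity make $\mathcal F\mapsto\mathcal F_c$ exact and faithful on $C^\infty_X$-modules. This gives the following principle, valid on the orbit space of any proper groupoid.

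**Lemma 2.1.** *A map of complexes of $C_X^\infty$-modules is a quasi-isomorphism on stalks if and only if it is one on compactly supported sections.*

### 2.2. Frames and atlases

**Definition 1.** A *frame* over $U$ is a principal bundle $\pi:Q\to M_U$ with compact Lie structure group $K$, together with a free action of $\Gamma$ on $Q$ along $\pi$ which commutes with $K$.

The quotient $Y=Q/\Gamma$ is a $K$-manifold with $Y/K=U$. The fibre product of $Q$ with a $\Gamma$-equivariant principal $N$-bundle, where $N$ is compact, is a frame $Q'$ with group $K\times N$. We call it an *enlargement* of $Q$. The map $Y'\to Y$ is then a $K$-equivariant principal $N$-bundle.

A *lifted frame* is a frame $(\tilde Q,\tilde K)$ for $\tilde\Gamma$, with a central subgroup $\mathbb T\subset\tilde K$ such that $z\in\tilde\Gamma$ acts on $\tilde Q$ as $z^{-1}\in\tilde K$. Then $\tilde Q/\mathbb T$ is a frame for $\Gamma$ with the same quotient $Y$. The fibre product of a lifted frame with further frames, lifted or not, is a lifted frame. Its circle is embedded diagonally in the lifted factors.

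Lifted frames exist near every orbit. By the linearization theorem [CS], each $m\in M$ lies in a transversal $S$, a ball in a representation of the isotropy group $\tilde K=\tilde\Gamma_m$, such that $\tilde\Gamma|_S\cong\tilde K\ltimes S$. The central circle corresponds to $\mathbb T\times S$, because nearby homomorphisms $\mathbb T\to\tilde K$ are conjugate. Thus $s^{-1}(S)$, with projection $t$, is a lifted frame with $Y=S$. We call it a *linear frame*.

An *atlas* is a locally finite open cover $\{U_i\}$ of $X$ with a frame $Q_i$ over each $U_i$. For a nonempty open set $W$ contained in some $U_i$, let $Q_W$ be the fibre product over $M_W$ of all $Q_i$ with $W\subset U_i$. Shrinking $W$ enlarges $Q_W$. Multiplying charts in this way is familiar from implicit atlases [Pa].

Suppose that each frame carries a sheaf $\mathcal F(Q)$ on its domain, compatibly with restriction and with pull-back to enlargements. Then $W\mapsto\mathcal F(Q_W)(W)$ is a presheaf on a basis of $X$. Its sheafification is the *glued sheaf*. The stalk at $x$ is $\mathcal F(Q_x)_x$, where $Q_x$ is the product of the frames defined at $x$.

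## 3. Cyclic Homology

### 3.1. Definitions

For an algebra $D$ let $C_n(D)=D^{\otimes(n+1)}$, with faces $\partial_0,\dots,\partial_n$ and cyclic permutation $\tau$. Put
$$b=\sum_{i\le n}(-1)^i\partial_i,\qquad b'=\sum_{i<n}(-1)^i\partial_i,\qquad\lambda=(-1)^n\tau.$$
Let $CC_n=C_n\oplus(1\otimes C_{n-1})$, with
$$b(1\otimes f)=(1-\lambda)f-1\otimes b'f,\qquad Bf=1\otimes\sum_{j=0}^n\lambda^jf,\qquad B(1\otimes f)=0.$$
These constructions use only $\partial_i$ and $\tau$. If $b'$ is acyclic, then $C\subset CC$ is a quasi-isomorphism for $b$.

The variable $u$ has degree $-2$. For a graded space $V$, the degree $n$ part of $V[[u]]$ is $\prod_{k\ge0}V_{n+2k}u^k$, and $V((u))$ is obtained by inverting $u$. The *cyclic complex* is $(CC[[u]],b+uB)$. A chain map given by a power series in $u$ is called a quasi-isomorphism if it is one modulo $u$. Successive approximation shows that it then induces isomorphisms on the homology of $V[[u]]$, and hence on that of $V((u))$ and $V((u))/uV[[u]]$.

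### 3.2. H-unitality and Morita invariance

Results of the following kind appear in [CM, AB]. We need explicit homotopies, which we model on the trace homotopy in [Lo, §1.2].

A *splitting* of $D$ is a continuous left $D$-linear section $\sigma:D\to D\otimes D$ of the multiplication. We write $\sigma(a)=a'\otimes a''$.

**Lemma 3.1.** *If $D$ has a splitting, then $b'$ is acyclic, and the identity of $(C(D),b)$ is homotopic to*
$$T_\sigma(a_0\otimes\dots\otimes a_n)=a_n''a_0'\otimes a_0''a_1'\otimes\dots\otimes a_{n-1}''a_n'.$$

*Proof.* Applying $(-1)^n\sigma$ to the last factor contracts $b'$. For $0\le j\le n$ put
$$h_j(a_0\otimes\dots\otimes a_n)=a_0'\otimes a_0''a_1'\otimes\dots\otimes a_{j-1}''a_j'\otimes a_j''\otimes a_{j+1}\otimes\dots\otimes a_n.$$
The relations $a'a''=a$ and $\sigma(a_1a_2)=a_1\sigma(a_2)$ give
$$\partial_ih_j=h_{j-1}\partial_i\ \ (i<j),\qquad \partial_jh_j=\partial_jh_{j-1},\qquad \partial_ih_j=h_j\partial_{i-1}\ \ (i>j+1),$$
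together with $\partial_0h_0=1$ and $\partial_{n+1}h_n=T_\sigma$. Hence $h=\sum(-1)^jh_j$ satisfies $bh+hb=1-T_\sigma$. ∎

Let $\mathcal G_0\rightrightarrows M_0$ be a proper groupoid with a central circle and orbit space $X$. Let $p:Q\to M_0$ be a surjective submersion with smooth positive fibre measures. Give $\mathcal G=Q\times_{M_0}\mathcal G_0\times_{M_0}Q$ the product Haar system, and let $D_0$ and $D$ be the weight one convolution algebras of $\mathcal G_0$ and $\mathcal G$.

Suppose that $\phi$ is a smooth real function on $Q$, with support proper over $M_0$, and that $\int\phi^2=1$ on each fibre. Then
$$j(f)(q,\gamma,q')=\phi(q)f(\gamma)\phi(q')$$
identifies $D_0$ with $\mathsf eD\mathsf e$. Here $\mathsf e$ is the idempotent multiplier with fibrewise kernel $\phi(q)\phi(q')$. Fix a metric on $X$.

**Lemma 3.2.** *For every $\varepsilon>0$, the algebra $D$ has a splitting with values in $D\mathsf e\otimes\mathsf eD$ such that $\sigma(a)$ is supported over pairs $(x_1,x_2)$ with $d(x_1,x_2)<\varepsilon$ and $x_1$ in the image of $\operatorname{supp}a$.*

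*Proof.* Let $Z=\mathcal G_0\times_{M_0}Q$, with the submersion $t:Z\to M_0$. Lifting short geodesics horizontally gives a smooth map $\Theta(m,\zeta)\in Z$, defined near the graph $m=t\zeta$, such that $t\Theta(m,\zeta)=m$ and $\Theta(t\zeta,\zeta)=\zeta$.

Choose a cut-off $\psi$ on $M_0\times Z$, equal to $1$ on the graph, with support contained in the domain of $\Theta$ and proper over $Z$. Take the support so small that two conditions hold on it. The images of $m$ and $t\zeta$ in $X$ are less than $\varepsilon$ apart, and the $Q$-components of $\zeta$ and $\Theta(m,\zeta)$ are at most $1$ apart in a complete Riemannian metric.

Choose also $w\in C^\infty(Z)$, with support proper over $Q$, such that $\int w(\kappa,q)\,d\kappa=1$ for every $q$. Put
$$\sigma(a)\big((q,\gamma,q_1),(q_2,\zeta)\big)=\phi(q_1)\phi(q_2)\,\psi(s\gamma,\zeta)\,w(\zeta)\,a\big(q,\gamma\cdot\Theta(s\gamma,\zeta)\big).$$
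The support conditions confine to compact sets, in turn, the $Q$-component of $\zeta$, then $\zeta$, then $\gamma$, and then $q_1$ and $q_2$. The map $\sigma$ is left linear. Multiplying its two factors gives $a\cdot\int\phi^2\cdot\int w=a$. Finally, project both factors to weight one. This projection is a central idempotent multiplier, so all the properties persist. ∎

Taking $p$ to be the identity shows that each of our convolution algebras has splittings of arbitrarily small support.

**Proposition 3.3.** *The map $j:C(D_0)\to C(D)$ is a homotopy equivalence for $b$.*

*Proof.* For $\sigma$ as in Lemma 3.2, $T_\sigma$ takes values in $C(\mathsf eD\mathsf e)$ and is homotopic to the identity of $C(D)$. Its restriction to $C(\mathsf eD\mathsf e)$ is the operator $T$ of the splitting $a\mapsto a'\otimes a''\mathsf e$ of $\mathsf eD\mathsf e$. That restriction is therefore homotopic to the identity too. ∎

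### 3.3. Localization and averaging

Let $J_n\subset C_n(D)$ consist of the chains whose support projects to a subset of $X^{n+1}$ disjoint from the diagonal. The quotient $C_n/J_n$ is the space of compactly supported sections of a sheaf $\mathcal C_n(D)$ on $X$. Its stalk at $x$ is $C_n(D)$ modulo the chains vanishing over a neighbourhood of $(x,\dots,x)$. The operators $\partial_i$ and $\tau$ act on these sheaves, and $b,b'$ are linear for the action of $C^\infty_X$ through the first factor.

The next lemma is a form of Teleman's localization; compare [PPT2].

**Lemma 3.4.** *The complex $J$ is acyclic for both $b$ and $b'$.*

*Proof.* For a splitting as in Lemma 3.2, the homotopies of Lemma 3.1 insert a new point into a tuple of points of $X$ and retain the old ones. They therefore preserve $J$. The chain $T_\sigma f$ is supported over tuples from the support of $f$ whose consecutive entries are less than $\varepsilon$ apart. For a given $f\in J$, it vanishes when $\varepsilon$ is small. ∎

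Suppose now that $D$ is a crossed product by a compact group $K$, or the weight one part of one. Then $K$ acts on $D$ by multipliers. The group $K^{n+1}$ acts on $C_n(D)$ by $a_i\otimes a_{i+1}\mapsto a_ik^{-1}\otimes ka_{i+1}$ at each of the $n+1$ cyclic gaps. Averaging gives a projection $\Pi$ which commutes with the faces and with $\tau$.

**Lemma 3.5.** *The map $\Pi:C(D)\to\Pi C(D)$ is a quasi-isomorphism for $b$, and its target is acyclic for $b'$.*

*Proof.* Replace a splitting by $a\mapsto\int\sigma(ak)k^{-1}dk$, which is also right $K$-linear. Then replace it by $a\mapsto\int a'k^{-1}\otimes ka''\,dk$. Now $T_\sigma$ takes values in $\Pi C(D)$, and each $h_j$ preserves this subspace. So the inclusion of $\Pi C(D)$ is a homotopy equivalence, with left inverse $\Pi$. A direct summand of a $b'$-acyclic complex is $b'$-acyclic. ∎

An invariant chain is determined by its values when all group variables except the first are equal to $1$. For $D=\mathcal B\rtimes K$, this identifies $\Pi C_n(D)$ with the equivariant complex $C^\infty(K,\mathcal B^{\otimes(n+1)})^K$ of [Br, BG]. For $\mathcal B=C_c^\infty(Y)$ we obtain $C^K_n(Y)=C_c^\infty(K\times Y^{n+1})^K$, with
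$$\partial_if(g;y_0,\dots,y_{n-1})=f(g;y_0,\dots,y_i,y_i,\dots,y_{n-1})\qquad(i<n),$$
$$\tau f(g;y_0,\dots,y_n)=f(g;y_1,\dots,y_n,gy_0),\qquad\partial_n=\partial_0\tau.$$

## 4. Twisted Equivariant Cohomology

### 4.1. Global equivariant forms

Let a compact group $K$ act on $Y$. Write $K^g$ and $\mathfrak k^g$ for the centralizer of $g$ and its Lie algebra, and put $\xi_Y(y)=\frac d{dr}\big|_0e^{r\xi}y$. We use three standard facts [BG, DV].

- The elements $ge^\eta$, for small $\eta\in\mathfrak k^g$, form a slice for conjugation at $g$.
- For such $\eta$, the group $K^{ge^\eta}$ is the centralizer of $\eta$ in $K^g$.
- If $gy=y$ and $(\eta,y')$ is near $(0,y)$, then $ge^\eta y'=y'$ exactly when $y'\in Y^g$ and $\eta_Y(y')=0$.

**Definition 2** ([BG, DV]). A *global form* assigns to each pair $(g,y)$ with $gy=y$ a germ $\omega_g$ at $(0,y)$ of a smooth map $\mathfrak k^g\to\Omega^\bullet(Y^g)$. The assignment must be $K$-equivariant. Moreover, each germ must have a representative such that
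$$\omega_{ge^\eta}(\xi)=\omega_g(\eta+\xi)\big|_{Y^{ge^\eta}}\tag{1}$$
as germs at $(0,y')$, for all $(\eta,y')$ near $(0,y)$ with $ge^\eta y'=y'$.

Global forms make up a sheaf $\Omega_K(Y)$ on $(K\times Y)/K$, supported where $gy=y$. By the facts above, its stalk at $(g,y)$ consists of the $K^g$-invariant germs along $0\times K^gy$. An invariant function $\rho$ on $K\times Y$ acts by multiplication by $\rho(ge^\xi,\cdot)$. We also regard $\Omega_K(Y)$ as a sheaf on $Y/K$.

We grade by form degree. Let $\iota$ be contraction with $\xi_Y$, which is linear over these functions, and put $d_K=ud-\iota$.

If a central circle in $K$ acts trivially on $Y$, it acts on global forms by translating $g$. This action is smooth by (1). Averaging exhibits the *weight one* forms, those with $\omega_{zg}=z\omega_g$, as a direct summand of the complex.

### 4.2. The Dixmier–Douady form

For a frame $Q$, the groupoid $R=\tilde\Gamma\ltimes Q$ is a $K$-equivariant circle bundle over $\Gamma\ltimes Q=Q\times_YQ$. It is thus an equivariant bundle gerbe on $Y$. Write $R_{(q_1,q_2)}$ for the arrows from $q_2$ to $q_1$.

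A *connective structure* consists of an invariant multiplicative connection $\theta\in\Omega^1(R;i\mathbb R)$ and an invariant curving $\beta=u\beta_2+\beta_0(\xi)$ on $Q$, such that
$$t^*\beta-s^*\beta=d_K\theta .$$
Here $\beta_2$ is a $2$-form and $\beta_0(\xi)$ is a function depending linearly on $\xi\in\mathfrak k$. Then $d_K\beta$ descends to $Y$ and equals $uc$, where
$$c=uc_3+c_1(\xi),\qquad c_3=d\beta_2,\qquad c_1(\xi)=d\beta_0(\xi)-\iota\beta_2,\qquad d_Kc=0 .$$
Up to normalization, $c$ represents the equivariant Dixmier–Douady class.

Connections exist, and every connection has a curving [TX2, §2.2]. This follows by averaging from Murray's lemma [Mu]: for a surjective submersion $Q\to Y$, the complex
$$0\to\Omega(Y)\to\Omega(Q)\to\Omega(Q\times_YQ)\to\cdots$$
is exact.

Connective structures pull back to enlargements. A connective structure on an atlas is a global section of the resulting glued sheaf. To construct one, first patch local connections by a partition of unity on $X$. Then patch local curvings of the resulting connection in the same way.

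### 4.3. Twisted cohomology

For $y\in Y^g$ and $q$ above $y$, put $P^g_y=R_{(q,gq)}$. Different choices $q,q'$ are identified by $r\mapsto\kappa r(g\kappa)^{-1}$, for any $\kappa\in R_{(q',q)}$. Since $\theta$ is multiplicative and invariant, it induces a connection on the circle bundle $P^g\to Y^g$. Let $(L^g,\nabla)$ be the line bundle whose sections are the weight one functions on $P^g$. Up to conventions, these are the flat bundles of [TX2].

We must compare these bundles for different $g$. Over the zeros of $\eta\in\mathfrak k^g$ in $Y^g$, define
$$G_\eta:P^g\to P^{ge^\eta}$$
to be $e^{\beta_0(\eta)(q)}$ times parallel transport in $R$ along the path $r\mapsto(q,ge^{r\eta}q)$, $0\le r\le1$.

**Definition 3.** The sheaf $\Omega_K(Y,L)$ of *twisted global forms* is defined as in Definition 2, with coefficients in $L^g$, and with (1) replaced by
$$G_\eta^*\,\omega_{ge^\eta}(\xi)=\omega_g(\eta+\xi)\big|_{Y^{ge^\eta}}.\tag{2}$$
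Its differential is $\delta=u\nabla-\iota-uc(\xi)$. For an atlas, $\Omega(\Gamma,L)$ is the glued sheaf, and $\Omega_c(\Gamma,L)$ is its space of compactly supported sections.

The gluing is performed over those open sets $W$ on which the connective structure is pulled back from $Q_W$. They form a basis of $X$.

**Proposition 4.1.** *Definition 3 gives a complex, whose stalk at $(g,y)$ consists of the $K^g$-invariant $L^g$-valued germs along $0\times K^gy$. If $Q=\tilde Q/\mathbb T$ for a lifted frame, there is an isomorphism $\Phi$ from $(\Omega_K(Y,L)[[u]],\delta)$ onto the weight one part of $(\Omega_{\tilde K}(Y)[[u]],d_K)$.*

*Proof.* Suppose first that $Q=\tilde Q/\mathbb T$, and denote projection to $K$ by a bar. Each pair $(q_1,q_2)\in\tilde Q\times_Y\tilde Q$ determines an arrow $[q_1,q_2]\in R$. This is a morphism of groupoids, and $[q_1,zq_2]=z[q_1,q_2]$ for $z\in\mathbb T\subset\tilde K$.

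By Murray's lemma, the pull-back of $\theta$ is $t^*A-s^*A$ for a $1$-form $A$ on $\tilde Q$, which we may take to be invariant. The form $\tilde\beta=\beta-d_KA$ then descends to $Y$, and
$$d_K\tilde\beta=uc,\qquad\tilde\beta_0(\xi)=\beta_0(\bar\xi)+A(\xi_{\tilde Q}),\qquad\tilde\beta_0(ir)=-ir\quad(ir\in\operatorname{Lie}\mathbb T).$$

For $g\in\tilde K$, the formula $v_g(y)=[q,gq]$ defines a section of $P^{\bar g}$. It is parallel, because $A-g^*A=0$. It depends equivariantly on $g$, and $v_{zg}=zv_g$. Along the curve $r\mapsto[q,ge^{r\eta}q]$, the form $\theta$ has the constant value $-A(\eta_{\tilde Q})(q)$. Hence
$$G_{\bar\eta}\,v_g=e^{\tilde\beta_0(\eta)}\,v_{ge^\eta}.\tag{3}$$

It follows that $\nabla$ is flat, that $\mathfrak k^{\bar g}$ acts on $L^{\bar g}$ by covariant differentiation, and that $G_\eta$ is independent of $q$. It also follows that, for commuting $\eta,\eta'$,
$$G_{\eta+\eta'}=G_{\eta'}G_\eta,\qquad G_\eta^*\circ\nabla=(\nabla-c_1(\eta))\circ G_\eta^*.\tag{4}$$
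The second identity uses $c_1(\eta)=d\tilde\beta_0(\eta)$ on the zeros of $\eta$.

An arbitrary frame has, locally on $X$, an enlargement of the form $\tilde Q/\mathbb T$. For $y'$ above $y$, the stabilizer of $y'$ maps isomorphically onto that of $y$, and the fixed point sets upstairs map submersively to those downstairs. All the properties just listed can therefore be checked upstairs, and they hold for every frame.

The first identity in (4) shows that any invariant germ extends, by (2) and conjugation, to a twisted global form near $(g,y)$. The second shows that $\delta$ preserves (2). Flatness, invariance and $d_Kc=0$ give $\delta^2=0$.

For a lifted frame, set
$$\Phi(\omega)_g(\xi)=e^{-\tilde\beta(\xi)}\,v_g^*\,\omega_{\bar g}(\bar\xi).$$
By (3), condition (2) for $\omega$ is equivalent to condition (1) for $\Phi(\omega)$. The form $\Phi(\omega)$ has weight one, and $d_K\Phi=\Phi\delta$ because $d_K\tilde\beta=uc$.

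Conversely, a weight one form $\omega'$ satisfies $\omega'_g(\xi+ir)=e^{ir}\omega'_g(\xi)$, by (1). So $e^{\tilde\beta(\xi)}\omega_g'(\xi)$ depends only on $\bar\xi$, and this defines the inverse of $\Phi$. ∎

The next result is a version of Cartan's theorem on free actions; compare [DV].

**Proposition 4.2.** *Let $p:Y'\to Y$ be a $K$-equivariant principal bundle with compact group $N$. Pull-back of global forms, twisted or untwisted, is a quasi-isomorphism for $\iota$.*

*Proof.* We work on stalks over $(K\times Y)/K$. Above a pair $(g,y)$ with $gy=y$ there is exactly one orbit of pairs $((g,h),y')$ with $(g,h)y'=y'$. The fixed set $F'=(Y')^{(g,h)}$ is a $K^g$-equivariant principal $N^h$-bundle over an open and closed part $F$ of $Y^g$. Choose an invariant connection $\vartheta$ on it.

The forms upstairs depend on $(\xi,\nu)\in\mathfrak k^g\times\mathfrak n^h$. Replace $\nu$ by the variable $\nu'=\nu+\vartheta(\xi_{F'})$. Then $\iota\vartheta=\nu'$, while on horizontal forms $\iota$ is contraction with the horizontal lift of $\xi_F$.

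Before invariants are taken, the complex is thus the Koszul complex of the coordinates $\nu'$, with coefficients in horizontal forms. Setting $\nu'=0$ and $\vartheta=0$ is therefore a quasi-isomorphism. On invariants it gives a quasi-isomorphism $p_*$ onto the stalk downstairs, and $p_*p^*=1$. The coefficient bundle is pulled back from $F$ and does not affect the argument. ∎

## 5. Cyclic Homology and Twisted Cohomology

### 5.1. A chain map

We use the equivariant Hochschild–Kostant–Rosenberg map of [BG]. Given $f\in C_n^K(Y)$ and $\xi\in\mathfrak k^g$, write $f(ge^\xi;\cdot)$ symbolically as $a_0\otimes\dots\otimes a_n$, and put $a(t)=a\circ e^{t\xi}$. Define
$$\operatorname{Ch}(f)_g(\xi)=\int_{0\le t_1\le\dots\le t_n\le1}a_0\,da_1(t_1)\cdots da_n(t_n)\big|_{Y^g}\;dt_1\cdots dt_n.$$
On the summand $1\otimes C^K_{n-1}(Y)$, use the same formula with $a_0=1$. Condition (1) holds because $e^{t(\eta+\xi)}=e^{t\xi}$ on the zeros of $\eta$, when $\xi$ commutes with $\eta$.

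**Proposition 5.1.** $\operatorname{Ch}\circ(b+uB)=d_K\circ\operatorname{Ch}$.

*Proof.* Set $t_0=0$ and $t_{n+1}=1$. We have $\iota\,da(t)=\dot a(t)$. Integration in $t_i$ therefore shows that the $i$th term of $\iota\operatorname{Ch}(f)$ is obtained by replacing $da_i(t_i)$ by
$$(-1)^{i-1}\big(a_i(t_{i+1})-a_i(t_{i-1})\big).$$
On $Y^g$ we have $a_n\circ ge^\xi=a_n(1)$. By the Leibniz rule, the same terms occur in $\operatorname{Ch}(bf)$ with the opposite sign.

Next, $\operatorname{Ch}(Bf)$ is the integral of $da_0(r_0)\cdots da_n(r_n)$ over the region
$$0\le r_0\le1,\qquad r_0\le r_1\le\dots\le r_n\le r_0+1.$$
Indeed, the $n+1$ terms of $B$ correspond to the possible positions of $1$ among $r_1,\dots,r_n$. Since $f(ge^\xi;\cdot)$ is invariant under $e^{r_0\xi}$, we may subtract $r_0$ from every variable. The result is $d\operatorname{Ch}(f)$. On chains $1\otimes f$, both $\operatorname{Ch}B$ and $d\operatorname{Ch}$ vanish. ∎

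### 5.2. The local computation

For compact $Y$, the following result is due to Block and Getzler. We give a proof which needs no compactness.

**Proposition 5.2.** *For every $K$-manifold $Y$, the map $\operatorname{Ch}:(C^K_\bullet(Y),b)\to(\Omega_K(Y)_c,-\iota)$ is a quasi-isomorphism.*

*Proof.* Let $C^\infty(K\times Y)^K$ act on chains through the variables $(g,y_0)$. Both $b$ and $\operatorname{Ch}$ are linear, so by Lemma 2.1 we may work at a point of $(K\times Y)/K$.

By the slice theorem, the two stalks at $(g,y)$ are the $K^g$-invariant sections over $0\times K^gy$ of complexes of sheaves on $\mathfrak k^g\times Y$. Taking such sections is exact, by partitions of unity and averaging. We may therefore drop invariance and work at one point $(0,y)$. Chains are now functions $f(\xi,y_0;y_1,\dots,y_n)$, regarded as germs in $(\xi,y_0)$.

Let $\psi\in C^\infty(Y\times Y)$ be equal to $1$ on the diagonal and supported close to it. The operators
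$$h_jf=f(\xi,y_0;y_1,\dots,y_j,y_{j+2},\dots,y_{n+1})\prod_{i=0}^j\psi(y_i,y_{i+1})$$
satisfy the identities in the proof of Lemma 3.1. The operator $T$ is now multiplication by
$$\psi(y_0,y_1)\cdots\psi(y_{n-1},y_n)\,\psi(y_n,ge^\xi y_0).$$
If $gy\ne y$, then $T$ vanishes in any given degree when the support of $\psi$ is small enough. So the complex is acyclic, as required.

Suppose that $gy=y$. The same homotopy shows that the chains vanishing near $y_1=\dots=y_n=y$ form an acyclic subcomplex, and $\operatorname{Ch}$ kills this subcomplex. Only germs at this point matter. We may thus replace $Y$ by a coordinate ball $V$ on which $g$ acts linearly, and drop the support condition.

The bar and Koszul complexes are projective resolutions of $C^\infty(V)$ over $C^\infty(V\times V)$, with continuous linear contractions. Antisymmetrization is therefore a homotopy equivalence of complexes of topological modules [Co]. Pull it back along $(\xi,y_0)\mapsto(y_0,ge^\xi y_0)$. We obtain a homotopy equivalence $\epsilon$ to our complex from the Koszul complex $\mathrm{Kos}$ of the functions $x_j(y_0)-x_j(ge^\xi y_0)$, where
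$$\epsilon(dx_{j_1}\cdots dx_{j_n})=\sum_{\varsigma\in S_n}\operatorname{sgn}(\varsigma)\,x_{j_{\varsigma1}}(y_1)\cdots x_{j_{\varsigma n}}(y_n).$$

Choose the linear coordinates $x_j$ to be adapted to the splitting into the fixed space of $g$ and its invariant complement. The normal components of $y_0-ge^\xi y_0$ vanish on $\mathfrak k^g\times Y^g$. Their derivative in the normal direction at $(0,y)$ is the invertible map $1-g$, so they are coordinates defining this submanifold. Restricting to it and killing the normal generators is therefore a quasi-isomorphism $\mathrm{Kos}\to\mathrm{Kos}'$. Here $\mathrm{Kos}'$ is the Koszul complex of the tangential components.

Since $e^{t\xi}$ preserves $Y^g$, the map $\operatorname{Ch}\circ\epsilon$ factors through $\mathrm{Kos}'$. The induced map is a map between free modules of the same finite rank over the smooth germs on $\mathfrak k^g\times Y^g$. At $\xi=0$ its matrix is the identity. Hence it is invertible. ∎

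### 5.3. Proof of the main result

*Proof of Theorem 1.1.* Add to the given atlas a locally finite covering family of lifted frames. For $W$ contained in a member of each family, let $\tilde Q_W$ be the product of all frames whose domains contain $W$. This is a lifted frame, and $\tilde Q_W/\mathbb T$ enlarges the original $Q_W$.

Let $\Omega^{(1)}$ be the sheaf glued from the weight one global forms of the frames $\tilde Q_W$, with differential $d_K$. We compare both sides of the theorem with $\Omega_c^{(1)}[[u]]$.

**The twisted complex.** Pull-back from $Q_W$ to $\tilde Q_W/\mathbb T$ commutes with $\delta$. It is a quasi-isomorphism modulo $u$, by Proposition 4.2 and Lemma 2.1.

The equation $\theta=t^*A-s^*A$ is preserved by pull-back and by patching with a partition of unity on $X$. We may therefore choose $A$ as a global section of the corresponding glued sheaf. The maps $\Phi$ of Proposition 4.1 then glue, and we obtain a quasi-isomorphism
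$$\Omega_c(\Gamma,L)[[u]]\longrightarrow\Omega^{(1)}_c[[u]].$$

**The cyclic complex.** For a lifted frame $(\tilde Q,\tilde K)$ over $U$, form the groupoid $\mathcal G=(\tilde\Gamma\times\tilde K)\ltimes\tilde Q$. Its arrows are triples $(\gamma,k,q):q\to\gamma kq$, and the arrows $(z,z,q)$ form a central circle. It is the pull-back of $\tilde\Gamma_U$ along $\tilde Q\to M_U$. It is also the pull-back of $\tilde K\ltimes Y$ along $\tilde Q\to Y$.

Give $\tilde K$ its Haar probability measure. Let $D$ and $E$ be the weight one convolution algebras of $\mathcal G$ and $\tilde K\ltimes Y$. Fix once and for all a real function $\phi\in C^\infty(M)$, with support proper over $X$, such that
$$\int_{s\gamma=m}\phi(t\gamma)^2\,d\gamma=1\qquad\text{for all }m\in M.$$
Such a function is obtained by normalizing a nonnegative function which has proper support and is positive somewhere on each orbit.

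There are two homomorphisms of the type considered in Proposition 3.3:
$$\mathcal A_U\to D,\quad f\mapsto f(\gamma),\qquad\qquad E\to D,\quad f\mapsto\phi(t\gamma)\,f(k,[q])\,\phi(s\gamma).$$
Pull-back to an enlargement is a homomorphism on both $D$ and $E$. It commutes with these two maps, with $\Pi$ and with $\operatorname{Ch}$. The map $\operatorname{Ch}\circ\Pi$ is local over the diagonal of $X$. Gluing therefore gives maps
$$C(\mathcal A)\longrightarrow\mathcal C(\mathcal A)_c\longrightarrow\mathcal C(D)_c\longleftarrow\mathcal C(E)_c\xrightarrow{\ \operatorname{Ch}\circ\Pi\ }\Omega_c^{(1)}.$$

The first map is a quasi-isomorphism by Lemma 3.4. For a single frame, the next two are quasi-isomorphisms by Proposition 3.3 and Lemma 3.4. So is the last, by Lemmas 3.4 and 3.5 and the weight one part of Proposition 5.2.

By Lemma 2.1, these three statements hold on stalks. Every stalk of a glued sheaf is a stalk for a single frame. A second application of Lemma 2.1 therefore proves them for the glued sheaves.

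The same reasoning shows that each of the four Hochschild complexes is acyclic for $b'$. The first three maps commute with the faces and with $\tau$, and the last extends to $CC$ as in Proposition 5.1. All four thus give quasi-isomorphisms of complexes over $\mathbb C[[u]]$. ∎

*Proof of Corollary 1.2.* The bundle gerbe is an equivariant central extension $\tilde H$ of $H=H_0\times_YH_0$, for an equivariant surjective submersion $H_0\to Y$. With an invariant Haar system, $\mathcal B\rtimes G$ is the twisted convolution algebra of the proper groupoid $\Gamma=G\ltimes H$. By Lemma 3.5, its periodic cyclic homology is $HP^G_\bullet(\mathcal B)$.

Use the atlas with the single frame $Q=G\times H_0$. The structure group acts by left translation. An arrow $n\to n'$ of $\Gamma$ lying over $g\in G$ acts by $(k,n)\mapsto(kg^{-1},n')$. Then $Q/\Gamma=Y$, and $R$ is the pull-back of $\tilde H$ along $(k,n)\mapsto kn$.

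An equivariant connection and curving on $\tilde H$ pull back to a connective structure with the same $L^g$ and $c$. Theorem 1.1 gives the isomorphism.

If $Y$ is compact, a germ along $0\times Y^g$ is a germ at $0$ of a map $\mathfrak k^g\to\Omega(Y^g,L^g)$. The invariant germs of this kind are the localized forms of [TX2], with the same differential after setting $u=1$ and matching signs and factors of $2\pi i$. The compatibility conditions are equivariance and (2). ∎

## 6. Hochschild Homology and Brylinski's Conjecture

### 6.1. Basic relative forms

For a frame, let $\mathcal N$ consist of the global forms with $\omega_g(0)=0$ for all $g$. Let $\mathcal H$ consist of those for which each $\omega_g(0)$ is annihilated by contraction with $\mathfrak k^g$. Put $\Omega_{\rm br}=\mathcal H/\mathcal N$, and glue to obtain $\Omega_{\rm br}(\Gamma,L)$.

For an untwisted action, these are the basic relative forms, described as families of forms on fixed point sets as in [PPT1, §3]. Indeed, an invariant smooth family $\alpha:K\to\Omega(Y)$ gives the global form $\alpha(ge^\xi)|_{Y^g}$. Conversely, every family $(\omega_g(0))$ arises in this way: extend $\omega_g$ invariantly off $Y^g$, apply the slice theorem, and patch.

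Boundaries for $\iota$ lie in $\mathcal N$. Cycles lie in $\mathcal H$, as one sees by differentiating $\iota\omega_g(\xi)=0$ at $\xi=0$. There is thus a natural map
$$\varrho:H(\Omega,\iota)\longrightarrow\Omega_{\rm br}.$$
For an untwisted action, $\varrho\circ\operatorname{Ch}$ is the usual map given by $\frac1{n!}a_0\,da_1\cdots da_n|_{Y^g}$.

**Lemma 6.1.** *In the situation of Proposition 4.2, $p^*$ is an isomorphism on $\Omega_{\rm br}$.*

*Proof.* Pull-back is injective, since the maps between fixed point sets are submersions. For surjectivity, take a germ $\omega'\in\mathcal H$ upstairs and use the notation of Proposition 4.2.

On the zeros of $(\eta,\nu)$ in $F'$ we have $\nu'=0$. If $v$ is tangent to this zero set, then $\vartheta(v)$ commutes with $\nu$. Hence contraction with the vertical part of $v$ annihilates the restriction of $\omega'(\eta,\nu)$ to the zero set. That restriction therefore agrees with the restriction of $p^*p_*\omega'$. Thus $\omega'-p^*p_*\omega'\in\mathcal N$, and consequently $p_*\omega'\in\mathcal H$. ∎

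### 6.2. Abelian isotropy

Let an abelian Lie algebra $\mathfrak t$ act on a Euclidean space $V$ by skew-symmetric operators. Let $\mathcal E$ be the space of germs at $(0,0)$ of smooth maps $\mathfrak t\to\Omega(V)$. In this setting $\mathcal N$ consists of the germs with $\omega(\xi)|_{V^\xi}=0$ for all $\xi$. The space $\mathcal H$ consists of the germs whose contraction with every $\eta\in\mathfrak t$ lies in $\mathcal N$.

**Lemma 6.2.** *The map $H(\mathcal E,\iota)\to\mathcal H/\mathcal N$ is an isomorphism.*

*Proof.* Consider first forms which are polynomial on $\mathfrak t\times V$. Choose a basis $z_1,\dots,z_m$ of $V^*\otimes\mathbb C$ with $\xi_Vz_j=w_j(\xi)z_j$, where $w_j:\mathfrak t\to i\mathbb R$. Grade by $\mathbb N^m$, giving both $z_j$ and $dz_j$ the $j$th basis vector as degree.

The summand of degree $\mu$ is $z^\mu\,\mathbb C[\mathfrak t]\otimes\Lambda W$, where $W$ has basis the forms $dz_j/z_j$ with $\mu_j>0$. On this summand, $\iota$ is the Koszul differential of
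$$w:W\to\mathfrak t^*_{\mathbb C},\qquad dz_j/z_j\mapsto w_j.$$
Let $I$ be the ideal generated by $w(W)$. The homology of the summand is $\mathbb C[\mathfrak t]/I\otimes\Lambda(\ker w)$.

Restriction to $V^\xi$ is injective on $z^\mu\Lambda W$ if $w(W)$ vanishes at $\xi$, and is zero otherwise. It keeps the surviving degrees separate. Since $I$ is the vanishing ideal of a real linear subspace, the degree $\mu$ part of $\mathcal N$ is $I\otimes\Lambda W$.

The elements of $\Lambda W$ annihilated by all contractions with $\mathfrak t$ form $\Lambda(\ker w)$. So the degree $\mu$ part of $\mathcal H/\mathcal N$ is also $\mathbb C[\mathfrak t]/I\otimes\Lambda(\ker w)$, and the natural map is the identity. This proves the polynomial statement.

In both the polynomial and the smooth setting, $\mathcal N$ is the kernel of restriction to the finitely many subspaces $\mathfrak h\times V^{\mathfrak h}$, where $\mathfrak h$ runs over the intersections of the kernels of the $w_j$. Thus the cycles, the boundaries, $\mathcal N$ and $\mathcal H$ are kernels or images of linear maps between finitely generated $\mathbb C[\mathfrak t\times V]$-modules.

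By Hadamard's lemma, the smooth versions of these maps are obtained by tensoring with the ring of smooth germs at the origin. That ring is flat over the analytic germs by Malgrange's theorem [Ma, Chapter VI], and hence over the polynomials. The smooth statement follows. ∎

*Proof of Theorem 1.3(1).* By Theorem 1.1 and Lemma 2.1, it suffices to show that $\varrho$ is an isomorphism at each $x\in X$.

Multiply $Q_x$ by a linear frame $(\tilde K,S)$ centred over $x$. Modulo $u$, the map $\Phi$ preserves $\mathcal N$ and $\mathcal H$. Propositions 4.1 and 4.2 and Lemma 6.1 therefore reduce the claim to the weight one forms for $\tilde K$ acting on $S$. These are a direct summand of the untwisted forms.

The identity component of $\tilde K$ is compact and nilpotent, hence abelian. At the point $(g,0)$, the untwisted complex consists of the $\tilde K^g$-invariants in $\mathcal E$, with $\mathfrak t=\tilde{\mathfrak k}^g$ and $V$ the fixed space of $g$. By (1), the two meanings of $\mathcal N$ and $\mathcal H$ agree. Apply Lemma 6.2 and take invariants. ∎

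### 6.3. A counterexample

*Proof of Theorem 1.3(2).* Let $\mathcal S$ be the space of real traceless symmetric $3\times3$ matrices, and let $SO(3)$ act by conjugation on $V=\mathcal S^{\oplus3}$. For $v=(S_1,S_2,S_3)$, put
$$\Sigma(v)=\sum_{\varsigma}\operatorname{sgn}(\varsigma)\,S_{\varsigma1}S_{\varsigma2}S_{\varsigma3},\qquad f(g,v)=\operatorname{tr}\big(g\,\Sigma(v)\big),$$
where $\varsigma$ runs over the permutations of $\{1,2,3\}$. The function $f$ is invariant, and the matrix $\Sigma(v)$ is skew-symmetric. Moreover $\Sigma$ is not identically zero, since
$$\Sigma(E_{11}-E_{22},\;E_{11}-E_{33},\;E_{12}+E_{21})=E_{21}-E_{12}.$$

The function $f$ vanishes whenever $gv=v$. If $g^2=1$, then $g$ is symmetric, so the trace is zero. Otherwise $\mathcal S^g$ is one-dimensional, so the $S_i$ are linearly dependent and $\Sigma(v)=0$. Thus $\varrho[f]=0$.

We claim that the germ of $[f]$ at $(1,0)$ is nonzero. Otherwise $f(e^\xi,v)=\iota\alpha(\xi)$ for an invariant germ of a family of $1$-forms $\alpha(\xi)$ on $V$. The terms linear in $\xi$ give
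$$\operatorname{tr}\big(\xi\,\Sigma(v)\big)=\alpha(0)(\xi_V).\tag{5}$$
By the Clebsch–Gordan rule, every invariant trilinear form on $\mathcal S$ is a multiple of the symmetric form $\operatorname{tr}(S_1S_2S_3)$. The trilinear Taylor coefficient of the right side of (5) is therefore a linear combination of
$$\operatorname{tr}([\xi,S_1]S_2S_3),\qquad\operatorname{tr}(S_1[\xi,S_2]S_3),\qquad\operatorname{tr}(S_1S_2[\xi,S_3]).$$
Each of these is symmetric in two of the matrices, so its antisymmetrization vanishes. The left side of (5) is alternating and nonzero. This contradiction proves the claim.

The stabilizer of a nonzero vector in $V$ is a proper closed subgroup of $SO(3)$, and so has abelian identity component. By part (1), the class $[f]$ vanishes away from $v=0$.

Let $Y_0$ be the unit sphere in $V\oplus\mathbb R$, and identify $V$ with the complement of one pole. After multiplication by an invariant cut-off, $[f]$ gives a nonzero element of $HH_0(C^\infty(Y_0)\rtimes SO(3))$ supported at the origin of $V$. That is, it is annihilated by every invariant function vanishing near the origin.

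The module $\Omega_{\rm br}^0$ has no such element. Its elements are continuous functions on $\{(g,y):gy=y\}$, and $V^g\ne0$ for every $g$. Hence the two modules are not isomorphic. The same argument applies to $SU(2)$ acting through $SO(3)$.

A compact group $G$ with non-abelian identity component contains a closed subgroup $H$ isomorphic to $SU(2)$ or $SO(3)$. Put $Y=G\times_HY_0$. The $(G\times H)$-manifold $G\times Y_0$ is an equivariant principal bundle over both $Y$ and $Y_0$. By Proposition 4.2 and Lemma 6.1, the two modules for $(G,Y)$ agree with those for $(H,Y_0)$. ∎
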